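\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\e{{\rm e}}
\def\ep{\epsilon}
\def\kappa{\varkappa}
\def\cV{{\cal V}}
\def\cD{{\cal D}}
\def\cN{{\cal N}}
\def\cE{{\cal E}}
\def\tE{{\tilde E}}
\def\KS{Kantowski-Sachs}
\def\av#1{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Nonlinear stability of a semiclassical bounce under matter accretion:\\[5pt]
from the event horizon to the white hole}

\begin{center}\parbox{15.5cm}{\small
We study the back reaction of accreted matter on a black hole interior in which vacuum polarization,
described by curvature-quadratic terms, produces a bounce. Such a bounce has so far been tested by
estimating the density of steady test flows. We show that in spherical symmetry the full fourth-order
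equations reduce to four wave equations whose nonlinearities contain no derivatives and in which radial
energy fluxes do not appear. We then prove that any such \KS\ interior is nonlinearly stable, from the
event horizon on, under time-dependent accretion of radiation, dust and collisionless gas. No bound on the
density is needed, so that thin shells and shell crossings are allowed. If the interior ends at a white
hole horizon and the perturbation of the event horizon is integrable in advanced time, the perturbed metric
extends continuously to the white hole horizon. The Ricci scalar and the Weyl invariant stay close to
their unperturbed values there, despite the infinite blueshift. For the numerical model of Bronnikov,
Bolokhov and Skvortsova we obtain an explicit sufficient condition for the bounce, which admits mean matter
densities of about 0.8 of the vacuum polarization density.}
\end{center}

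\section{Introduction}

A regular bounce followed by a white hole is one of the most popular replacements for the singularity of
a black hole. Any such model has to withstand the matter that falls into the hole after its formation.
This matter is compressed on its way to the bounce, and it is blueshifted without limit near the white
hole horizon, which for the interior plays the role of a Cauchy horizon.

The existing approaches to this problem can be divided into three groups:
\begin{description}
\item[(a)] Test matter is placed on a fixed geometry, and its density is compared with that of the source
supporting the bounce \cite{BBS20}.
\item[(b)] Static geometries are glued along thin shells. This is how the instability of white holes is
usually studied \cite{Eardley,BCG,DLP}, and it has recently been done for inner horizons in
quasi-topological gravity \cite{FZ,DKS}. The method relies on a Birkhoff theorem.
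\item[(c)] The nonlinear field equations are evolved. In general relativity (GR), crossing streams make the
Weyl curvature diverge at a Cauchy horizon \cite{PI,Ori}, although the metric remains continuous
\cite{Dafermos}.
\end{description}

It has been argued that this divergence, known as mass inflation, should persist with higher-derivative
terms \cite{Bonanno}. In $f(R)$ gravity, Hwang, Lee and Yeom \cite{HLY} found numerically that it does,
while the Ricci scalar stays bounded, and they conjectured that more general corrections would bound the
rest of the curvature. Analytic criteria for $f(R)$ theories are given in \cite{LMT}. For general
curvature-quadratic terms there is no Birkhoff theorem. The initial value problem is locally well posed for
sufficiently smooth data \cite{Noakes} and has been solved numerically in spherical symmetry \cite{HL}, but we know of
no stability theorem that reaches a Cauchy horizon.

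The model we consider is due to Bronnikov, Bolokhov and Skvortsova \cite{BBS18,BBS20}. They found a
bounce of the \KS\ metric at a radius $r_0$ of about $10^5$ Planck lengths, supported by the local part of
the vacuum stress-energy tensor (SET). In \cite{BBS20} they estimated the densities of steady radial flows of
the cosmic microwave background (CMB) and of dust at $r_0$, obtaining between $10^{-85}$ and $10^{-24}$ of
the vacuum density, and concluded that the bounce is stable. A density estimate, however, does not say how
the geometry responds. Any net inflow destroys the homogeneity of the interior, the density is infinite at
shell crossings, and an arbitrarily weak flux becomes strong near the white hole horizon.

In the present paper we solve the problem with full back reaction in spherical symmetry. The main result,
Theorem \ref{main}, gives existence, uniqueness and stability of the solution in the whole interior, for
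all advanced times. The matter is any collection of freely moving massive or massless particles, and only
integral quantities have to be small. It follows that the transition from trapped to antitrapped spheres
survives, and that the Weyl invariant does not inflate at the white hole horizon. For the model of
\cite{BBS20} we also find an explicit admissible amount of matter.

The starting point is to factor $r^2$ out of the whole metric. This device is known in conformal gravity
\cite{DS} and has been used in quadratic gravity for static solutions \cite{PSPP} and for double layers
\cite{BDE}. One of our variables is the density of the Wald entropy \cite{Wald}. In $f(R)$ gravity, Lobo
\cite{Lobo} has noticed that all derivative terms cancel in the mixed null equation for this density. We
find that, with the Weyl term present, such a cancellation occurs in all the evolution equations.

Section 2 contains the field equations, the description of matter and an existence lemma. Section 3
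describes the unperturbed solutions, and Section 4 proves their stability. Section 5 applies the results
to accretion through the event horizon and to the CMB and dust near the bounce. Section 6 is a conclusion.

\section{Field equations and assumptions}
\subsection{Spherically symmetric geometry}

As in the construction of the bounce in \cite{BBS18,BBS20}, we keep in the vacuum SET the two tensors that
come from varying $R^2$ and $R_{\mu\nu}R^{\mu\nu}$, with coefficients $N_1$ and $N_2$, and omit the Casimir
and nonlocal parts. Up to a Gauss-Bonnet term, the action is then
\begin{equation}\label{action}
 \frac1{2\kappa}\int d^4x\sqrt{-g}\,\big(R+\beta R^2-\alpha\, C_{\mu\nu\rho\lambda}C^{\mu\nu\rho\lambda}\big)+S_m,
 \qquad \alpha=-\frac{\kappa N_2}{2},\quad \beta=\kappa\Big(N_1+\frac{N_2}{3}\Big).
\end{equation}
Here $\kappa=8\pi G$, $\hbar=c=1$, the signature is $(-+++)$, and $R>0$ in de Sitter space. We assume
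$\alpha\beta\ne0$, with any signs. We also allow a fixed charge $q$, normalized as in the
Reissner-Nordstr\"om function $1-2GM/r+q^2/r^2$. The model of \cite{BBS20} has $q=0$.

Let us write the metric as
\begin{equation}\label{metric}
 ds^2=r^2\big(-\e^{\sigma}du\,dv+d\Omega^2\big),\qquad u=t-x,\quad v=t+x,
\end{equation}
where $r$ and $\sigma$ depend on $u,v$. Subscripts will denote partial derivatives, except on tensor
components. The 2D metric $h=-\e^\sigma du\,dv$ has the wave operator $\Box=-4\e^{-\sigma}\partial_u\partial_v$
and the curvature $R_h=4\e^{-\sigma}\sigma_{uv}$. With $W=R_h+2$, the conformal transformation rules give
\begin{equation}\label{inv}
 R=\frac{W}{r^2}-\frac{6\,\Box r}{r^3},\qquad
 C_{\mu\nu\rho\lambda}C^{\mu\nu\rho\lambda}=\frac{W^2}{3r^4}.
\end{equation}
We introduce two new unknowns,
\begin{equation}\label{chiQ}
 \chi=(1+2\beta R)\,r,\qquad Q=\tfrac12\chi r-\tfrac13\alpha W .
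\end{equation}
The quantity $2\pi Q/G$ is the Wald entropy of a sphere. From now on $r,\chi,Q$ are independent, and $R,W$
are abbreviations defined by \eqref{chiQ}. Consider the 2D action
\begin{equation}\label{2D}
 \frac1{2G}\int du\,dv\sqrt{-h}\,\big(QR_h+3\nabla\chi\cdot\nabla r+\cV\big)+S_m,\qquad
 \cV=2Q+\frac\alpha6W^2-\frac\beta2R^2r^4-q^2 .
\end{equation}
Variation in $Q$ and $\chi$ returns $W=R_h+2$ and the first relation \eqref{inv}. Substituting them back,
we obtain, up to a divergence, the action \eqref{action} integrated over the angles. Thus \eqref{2D} is
equivalent to \eqref{action} in spherical symmetry. Variation in $r$ and $h^{ab}$ gives
\begin{align*}
 &3\,\Box\chi=\cV_r+\kappa r^3T,\\
 &h_{ab}\Box Q-\nabla_a\nabla_bQ+3\nabla_{(a}\chi\nabla_{b)}r
   -\tfrac12h_{ab}(3\nabla\chi\cdot\nabla r+\cV)=\tfrac12\kappa r^2T_{ab},
\end{align*}
where $T$ is the trace of the matter SET. In the trace of the last equation the gradient terms cancel.
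For $X=(\sigma,r,\chi,Q)$ and $T_\parallel=T^u_u+T^v_v$ we arrive at the evolution equations
\begin{equation}\label{evol}
 4X_{uv}=\e^\sigma P(r,\chi,Q)-\kappa\,\e^\sigma\big(0,\ 0,\ \tfrac13r^3T,\ \tfrac12r^4T_\parallel\big),
\end{equation}
where $P=-(\cV_Q,\ \frac13\cV_\chi,\ \frac13\cV_r,\ \cV)$ is a polynomial with the components
\begin{equation}\label{P}
 P^\sigma=W-2,\quad P^r=\tfrac16r(Rr^2-W),\quad
 P^\chi=\tfrac16\big[Rr^2(\chi-2r)-W\chi\big],\quad P^Q=-\cV .
\end{equation}
The traceless part consists of the constraint
\begin{equation}\label{con}
 Q_{vv}-\sigma_vQ_v=3\chi_vr_v-GL,\qquad L=4\pi r^2T_{vv},
\end{equation}
and its counterpart with $v$ replaced by $u$.

Three properties of this system will be used. The right-hand side of \eqref{evol} contains no derivatives
of $X$. The fluxes $T_{uu},T_{vv}$, which undergo the blueshift, enter only the constraints. Lastly, $R$
and the Weyl invariant are algebraic functions of $X$.

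\subsection{The stress-energy tensor of accreted matter}

Let the matter be a spherically symmetric collection of freely moving neutral particles. For a particle
with rest mass $m\ge0$ and angular momentum $\ell\ge0$, the radial motion follows from the action
\[
 -\int\mu\,d\tau,\qquad \mu(r)=\sqrt{m^2r^2+\ell^2},\qquad d\tau=\e^{\sigma/2}\sqrt{du\,dv}.
\]
Let $-E$ and $-\tE$ be the covariant $v$ and $u$ components of its momentum. Then $4E\tE=\mu^2\e^\sigma$ and
\begin{equation}\label{eom}
 du:dv=E:\tE,\qquad dE=E\,\Sigma_v\,dv,\qquad d\tE=\tE\,\Sigma_u\,du,\qquad
 \mu\,d\tau=2E\,dv=2\tE\,du,
\end{equation}
where $\Sigma=\sigma+2\ln\mu$. Radial photons have $\mu\equiv0$ and one of $E,\tE$ equal to zero. They obey
\eqref{eom} with $\Sigma=\sigma$, and for them we put $\mu'/\mu=0$, where $\mu'=d\mu/dr$.

The particles are counted by a measure $\nu$ on their initial states, which need not have a density.
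Varying the action, we find, as equalities of measures carried by the world lines,
\begin{equation}\label{SET}
 2\pi\e^\sigma r^4T_\parallel\,du\,dv=-\!\int\! d\nu\,\mu\,d\tau,\quad
 2\pi\e^\sigma r^3T\,du\,dv=-\!\int\! d\nu\,\mu'd\tau,\quad
 L\,du\,dv=\!\int\! d\nu\,E\,du .
\end{equation}
This description includes the radial radiation and dust of \cite{BBS20}, photons with any impact
parameters, multistream dust, a collisionless gas and thin shells.

\subsection{The initial value problem}

We prescribe data on an outgoing ray $u=u_0$ and an ingoing ray $v=0$. The data are called {\it admissible} if:
\begin{itemize}\itemsep0pt
\item $r>0$, the functions $X$ are locally Lipschitz, and so are the first derivatives of $\sigma$ and $r$;
\item the particles cross the rays transversally, away from their common point, and
 $\int(E+\tE)\,d\nu$ is finite on compact segments;
\item on each ray the corresponding constraint holds in the sense of distributions.
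\end{itemize}
Solutions are sought with $r>0$ and the same regularity. Thus the metric is $C^{1,1}$ and the curvature is locally
bounded even on thin shells, in agreement with the junction conditions of quadratic gravity \cite{RSV}.

For a point $p=(u,v)$, let $D(p)=[u_0,u]\times[0,v]$. By \eqref{SET}, Eqs.~\eqref{evol} take the form
\begin{align}\label{int}
 &X(p)=X(u_0,v)+X(u,0)-X(u_0,0)+\frac14\iint_{D(p)}\e^\sigma P\,du'dv'+S(p),\\ \label{S}
 &S^\sigma=S^r=0,\qquad S^\chi=\frac G3\int d\nu\int_{D(p)}\mu'\,d\tau,\qquad
 S^Q=\frac G2\int d\nu\int_{D(p)}\mu\,d\tau .
\end{align}
Take any $X_0$ with the prescribed data and regularity. Define $X_{n+1}$ as the right-hand side of
\eqref{int} calculated with $X_n$, the particles moving in the metric of $X_n$.

\begin{lemma}\label{ex}
Let the data be admissible, and let the region $\cD$ contain $D(p)$ together with each of its points $p$.
Suppose that on every $D(p)\subset\cD$ the iterates $X_n$ and $1/r_n$ are bounded uniformly in $n$. Then $X_n$
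converges in $\cD$ to the unique solution of \eqref{evol} and \eqref{eom} with these data, and this solution
satisfies both constraints.
\end{lemma}

\begin{proof}
We fix a rectangle, and $C$ will denote constants independent of $n$ and of the particle.

{\it Bounds.} Since $S^\sigma=S^r=0$, differentiation of \eqref{int} shows that $\partial\sigma_n$ and
$\partial r_n$ are uniformly bounded. The ratio $\mu'/\mu=m^2r/\mu^2\le1/r$ and its $r$ derivative are
bounded independently of $m$ and $\ell$. Hence $|\partial\Sigma|\le C$, and $E,\tE$ change along a world line by
bounded factors. By the last relation \eqref{eom}, a shift of $p$ by $(\Delta u,\Delta v)$ changes
$\int\mu\,d\tau$ by at most $C(\tE|\Delta u|+E|\Delta v|)$, and the same is true for $\int\mu'd\tau$. Therefore
$X_n$ is uniformly Lipschitz. Using \eqref{int} once more, we see that $\partial\sigma_n$ and $\partial r_n$ are
uniformly Lipschitz too. In particular, the world lines are uniquely defined at each step.

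{\it Convergence.} We compare world lines as in Dobrushin's treatment of the Vlasov equation \cite{Dob}.
Put $\eta=u+v$. For two configurations obeying the above bounds, let $\delta(\eta)$ be the supremum, over
times not later than $\eta$, of the differences of $X$, $\partial\sigma$ and $\partial r$. Let
$I(\eta)=\int^\eta\delta\,d\eta'$. With $\eta$ as the parameter, \eqref{eom} is a uniformly Lipschitz system for $u$,
$v$ and the logarithms of the factors by which $E,\tE$ have changed. By Gronwall's inequality, these
quantities differ by at most $CI$ for two world lines with the same initial state.

Since $\mu\,d\tau=2E\tE\,d\eta/(E+\tE)$, the contributions of the two lines to $S(p)$ differ by at most
$C(E+\tE)I$ as long as both remain in $D(p)$. Suppose that one of them leaves first, say through the side
$v=v(p)$. The other is then within $CI$ of this side, and its remaining contribution is at most $CEI$.
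The double integral in \eqref{int} and its first derivatives also differ by at most $CI$. Thus one iteration
replaces $\delta$ by a quantity not exceeding $CI$. Successive differences decrease as $C^n/n!$, which proves
convergence. The same inequality gives uniqueness.

{\it Constraints.} Let ${\cal C}=Q_{vv}-\sigma_vQ_v-3\chi_vr_v+GL$. As $\sigma_v$ and $r_v$ are Lipschitz, the product
rule applies, and
\[
 \partial_u{\cal C}=(\partial_v-\sigma_v)Q_{uv}-\sigma_{uv}Q_v-3r_v\chi_{uv}-3\chi_vr_{uv}+GL_u .
\]
The terms containing $P$ add up to $\frac14\e^\sigma(-\partial_v\cV+\cV_QQ_v+\cV_rr_v+\cV_\chi\chi_v)=0$.
By \eqref{eom} and \eqref{SET}, the matter terms act on a test function $\varphi$ as
\[
 -G\int d\nu\int\big(\tfrac12\mu\varphi_v\,d\tau+\tfrac12\mu\Sigma_v\varphi\,d\tau+E\varphi_u\,du\big)
 =-G\int d\nu\int d(E\varphi)=0 .
\]
As a distribution in $v>0$, ${\cal C}$ depends continuously on $u$ up to $u=u_0$, where it vanishes. Hence
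${\cal C}=0$. The second constraint is treated in the same way.
\end{proof}

\section{The semiclassical bounce}

The unperturbed interior is a \KS\ solution $\bar X(t)$ with $\nu=0$. Denoting $H=\e^{\bar\sigma}$ and $d/dt$ by a
dot, we have $\ddot{\bar X}=HP(\bar X)$. A bounce is an instant $t_b$ at which $\dot{\bar r}=0$ and
$\ddot{\bar r}>0$. For such a metric the geometric parts of the two constraints coincide, which forces
$T_{uu}=T_{vv}$. A net inflow is therefore incompatible with homogeneity.

We call $\bar X$ a {\it background} if $\bar r>0$ and each end of its time interval is of one of the following kinds:
\begin{itemize}\itemsep0pt
\item a finite $t$ at which the solution is regular and $\bar r>0$;
\item an event horizon, $t\to-\infty$, where $H\e^{-2k_+t}$, $\bar r$, $\bar\chi$, $\bar Q$ are smooth functions of
 $\e^{2k_+t}$ up to its zero value, the first two being positive, and $k_+>0$;
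\item a white hole horizon, $t\to+\infty$, with the same conditions and $k_+$ replaced by $-k_-<0$.
\end{itemize}
The constants $k_\pm$ are the surface gravities.

\subsection{Near-bounce solutions}

At an instant of time symmetry the constraints reduce to $\cV=0$. For $q=0$, let $A=\kappa/r_0^2$, and let $B_2$, $C_2$
be $\kappa$ times the second proper-time derivatives of $\ln\bar r$ and $\ln(\bar r\sqrt H)$. Then $\cV=0$ reads
\[
 A=2N_1\big[(2B_2+C_2)^2-A^2\big]+N_2\big[(B_2+C_2)^2+2B_2^2-A^2\big],
\]
which is the basic relation of \cite{BBS18,BBS20}. Each of its solutions determines a background on a finite
time interval. The numerical example of these papers is $N_1=0$, $N_2=10^{10}$, $A=B_2=-C_2=10^{-10}$.
In units $r_0=1$, with $t_b=0$ and $H(0)=1$, it corresponds to\footnote{Expanding our equations to fourth order
gives $B_4=2A^2$, $C_4=-7A^2$ in the notation of \cite{BBS20}. These values satisfy the spatial field equations
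printed there, which reduce to $B_4+C_4=-5A^2$ and $3B_4+C_4=-A^2$, although they differ from the numbers quoted there.}
\begin{equation}\label{Xb}
 \alpha=-\tfrac12,\quad\beta=\tfrac13,\qquad \bar X(0)=X_b=\big(0,1,\tfrac{11}3,\tfrac32\big),\qquad
 \ddot{\bar X}(0)=\big(-4,1,\tfrac73,0\big).
\end{equation}

\subsection{An example with two horizons}

In \cite{BBS20} the continuation of the bounce to both horizons is assumed. We give an example only to show
that our hypotheses can be met in this complete form. Let $q=0$, $\beta>0$, and $d\xi=H\,dt$. Omitting the bars and denoting $d/d\xi$
by a prime, we get from \eqref{evol} and \eqref{con}
\begin{equation}\label{ode}
 H''=W-2,\quad (Hr')'=\tfrac16r(Rr^2-W),\quad (Hr^2R')'=-\frac{r^4R}{6\beta},\quad Q''=3\chi'r' .
\end{equation}
These equations imply that $(HQ')'+\cV$ is constant. For even solutions, the remaining equation
$(HQ')'+\cV=0$ is therefore equivalent to $\cV(0)=0$. With $\lambda=1/\alpha$, this condition and the last equation
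\eqref{ode} become
\begin{align*}
 &W(0)\big(4-W(0)\big)=6\lambda\big(\chi r-\tfrac12\beta R^2r^4\big)\big|_{\xi=0},\\
 &W(\xi)=W(0)+3\lambda\Big[\tfrac12\chi r\Big|_0^\xi-3\int_0^\xi(\xi-\zeta)\,\chi'r'\,d\zeta\Big].
\end{align*}
We take the small root $W(0)$ and solve $H''=W-2$ with $H(\pm1)=0$.

Let $\cal B$ be the Banach space of even $y\in C^1[-1,1]$ with $(1-\xi^2)y'\in C^1$. The Legendre operator
${\cal L}y=((1-\xi^2)y')'$ maps $\cal B$ onto the even continuous functions with zero mean, and its kernel consists of
constants. Put $r=r_c+y$, where $y$ has zero mean. Then $W\in C^0$ and $H/(1-\xi^2)\in C^1$ depend smoothly on
$r_c$, $\lambda$ and $y,R\in{\cal B}$, and to leading order $W=\frac32\lambda r_c^2$, $H=1-\xi^2$. The second equation
\eqref{ode}, linearized at $\lambda=y=R=0$, reads
\begin{equation}\label{lin}
 {\cal L}y+\tfrac14\lambda r_c^3=\tfrac16r_c^3R .
\end{equation}
Its left-hand side is an isomorphism in $(\lambda,y)$. By the implicit function theorem, the full equation
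determines $\lambda$ and $y$ as smooth functions of $(r_c,R)$ that vanish at $R=0$.

The third equation \eqref{ode} now has the form ${\cal F}(r_c,R)=0$, with ${\cal F}(r_c,0)=0$ and
${\cal F}_R=r_c^2\,[{\cal L}+r_c^2/(6\beta)]$ at $R=0$. For $r_c^2=36\beta$, this operator has the kernel spanned by
$p_2=(3\xi^2-1)/2$, and its range is the orthogonal complement of $p_2$. Its $r_c$ derivative maps $p_2$ to a
nonzero multiple of $p_2$, which is outside the range. These are the hypotheses of the Crandall-Rabinowitz
theorem on bifurcation from a simple eigenvalue \cite{CR}. It gives a curve of solutions, for which \eqref{lin} yields
\[
 r_c^2=36\beta+O(s),\qquad R=-sp_2+O(s^2),\qquad y=\tfrac1{36}r_c^3s\,p_2+O(s^2).
\]
Integrating \eqref{ode} over $[-1,1]$, we obtain $\int r^4R\,d\xi=0$ and hence
\[
 \int Wr\,d\xi=\int Rr^3d\xi=-\frac1{r_c}\int Rr^3y\,d\xi=\frac{r_c^5s^2}{90}+O(s^3).
\]
Thus $\lambda=r_c^2s^2/270+O(s^3)$, and $\alpha=1/\lambda$ takes all sufficiently large values. For small $s>0$, the radius has
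a nondegenerate minimum at $\xi=0$, and $H$ has simple zeros at $\xi=\pm1$. Smoothness at $\xi=\pm1$ follows by
induction from the integrated form of \eqref{ode}. This is a time-symmetric background with a bounce and both horizons.
Its radius is close to $6\sqrt\beta$, far above the Planck length if $\beta\sim10^{10}\kappa$.

\section{Nonlinear stability}
\subsection{Estimates in the whole interior}

Fix a background, choose the unit of length so that $\inf\bar r=1$, and consider the region
\[
 \cD=\{u_0\le u<u_1,\ \ v\ge0,\ \ t<t_1\},
\]
where $u_1$ may be infinite. The value $t_1=\infty$ is allowed if the background has a white hole horizon. If it has an event horizon,
we may take $u_0=-\infty$. In that case regularity and admissibility refer to the coordinate $U=\e^{k_+u}$, in which
the horizon is the ordinary ray $U=0$. The equations keep their form under this change. The deviation
\[
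 Y=X-\bar X
\]
is unaffected by it, because $\sigma$ and $\bar\sigma$ are shifted equally.

We write the data as $f(v)=Y(u_0,v)$ and $g(u)=Y(u,0)-Y(u_0,0)$, and denote by $|\cdot|$ the largest absolute value of the
components. The size of the perturbation will be measured by
\begin{equation}\label{eps}
 \cN=G\!\int\!(m+\ell)\,d\nu,\qquad \ep=\sup|f|+\sup|g|+\cN,\qquad
 \ep_1=\ep+\int\!|f|\,dv+\int_{u<0}\!|g|\,du .
\end{equation}
None of these quantities bounds the matter density or the derivatives of the data.

\begin{theorem}\label{main}
There are positive constants $\ep_*$ and $C$, depending only on the couplings, the background and $t_1$, such that
the following holds for admissible data.

{\rm(a)} If $t_1<\infty$ and $\ep\le\ep_*$, the Einstein-matter equations have a unique solution in all of $\cD$,
and $|Y|\le C\ep$.

{\rm(b)} If $t_1=\infty$ and $\ep_1\le\ep_*$, they have a unique solution in all of $\cD$, and $|Y|\le C\ep_1$.

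\noindent In both cases the same bounds hold for the changes in $R$ and in the Weyl invariant.
\end{theorem}

\begin{proof}
Put $Y_0=f(v)+g(u)$ and $F=\e^{Y^\sigma}P(\bar X+Y)-P(\bar X)$. Subtracting the background from \eqref{int} and using
$du\,dv=2\,dt\,dx$, we obtain the iteration
\begin{equation}\label{Y}
 Y_{n+1}(t,x)=Y_0+S_n+\frac12\int^t dt'\,H(t')\int_{|x'-x|\le t-t'}F_n(t',x')\,dx',
\end{equation}
where all integrals are restricted to $\cD$. We will show by induction that $|Y_n|\le\frac12$, so that Lemma \ref{ex}
applies. Under this bound, $|F_n|\le\Lambda|Y_n|$ with a constant $\Lambda$. Let $\av t=1+\max(t,0)$, and note that
$t-t'\le\av t(1+|t'|)$. Recall also that $H$ decays exponentially at each infinite end of the time interval.

Consider first the matter. On any causal curve, $d\tau\le\e^{\sigma/2}dt\le2\sqrt H\,dt$. Moreover, $\mu\le mr+\ell$ and
$\mu'\le m$. Therefore the part of the source \eqref{S} located between $t'$ and $t'+dt'$ is at most a constant times
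$\cN\sqrt{H(t')}\,dt'$, whatever the world lines are. A point of this source influences a segment of length at most $2(t-t')$
at time $t$. It follows that, with a constant $K$,
\begin{equation}\label{Sb}
 |S_n|\le K\cN,\qquad \int|S_n(t,x)|\,dx\le K\cN\av t .
\end{equation}
Next, let $w$ be the solution of the Volterra equation
\begin{equation}\label{w}
 w(t)=\av t+\Lambda\int^t(t-t')H(t')\,w(t')\,dt' .
\end{equation}
Gronwall's inequality for $w/\av t$ gives
$\av t\le w\le\av t\exp\big(\Lambda\int(1+|t'|)^2H\,dt'\big)$, and the integral here is finite.

(a) Assume $|Y_n|\le(1+K)\ep\,w(t)$, which is true for $n=0$. The inner integral in \eqref{Y} runs over a length of at most
$2(t-t')$, so that
\[
 |Y_{n+1}|\le(1+K)\,\ep\Big[1+\Lambda\int^t(t-t')Hw\,dt'\Big]\le(1+K)\,\ep\,w(t).
\]
The induction closes if $(1+K)\ep\,w(t_1)\le\frac12$.

(b) Now $w$ is unbounded, and we first estimate $b_n(t)=\int|Y_n(t,x)|\,dx$. On a slice of constant $t$ we have $u\le2t$,
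whence $b_0\le2\ep_1\av t$. Assume $b_n\le(2+K)\ep_1w$. Integrating \eqref{Y} over $x$ and using \eqref{Sb}, we find
\[
 b_{n+1}(t)\le(2+K)\ep_1\av t+\Lambda\int^t(t-t')H\,b_n\,dt'\le(2+K)\ep_1w(t).
\]
We then return to \eqref{Y} and extend the inner integral to the whole slice:
\[
 |Y_{n+1}|\le(1+K)\ep_1+\frac\Lambda2\int H\,b_n\,dt'
 \le(2+K)\Big[1+\frac\Lambda2\int Hw\,dt'\Big]\ep_1 .
\]
The last integral converges, and the induction closes for small $\ep_1$.

The bounds pass to the limit $n\to\infty$. The statement on the curvature follows from \eqref{inv} and \eqref{chiQ}.
\end{proof}

The sign of the radial fluxes has not been used. The theorem therefore also admits a prescribed conserved radial flux
of negative energy, as in simple models of evaporation.

\subsection{Persistence of the bounce}

In an inhomogeneous space-time, a bounce means a transition from trapped spheres ($r_u,r_v<0$) to antitrapped ones
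($r_u,r_v>0$). Put $\ep'=\ep+\sup|f^r_v|+\sup|g^r_u|$.

\begin{corollary}\label{bounce}
Let the background have a bounce at an interior instant $t_b$. There are $\Delta,C>0$ such that, for small $\ep'$, in the
part of $\cD$ with $|t-t_b|\le\Delta$ the spheres are trapped at $t<t_b-C\ep'$ and antitrapped at $t>t_b+C\ep'$.
Every ingoing ray that crosses this slab contains exactly one sphere with $r_v=0$ in it, and every outgoing ray that crosses it
contains exactly one with $r_u=0$.
\end{corollary}

\begin{proof}
Choose $\Delta$ so that $\ddot{\bar r}\ge c>0$ in the slab, and apply Theorem \ref{main}(a). The equation for $r$ has no matter term,
and so
\begin{equation}\label{rv}
 r_v=\tfrac12\dot{\bar r}+f^r_v+\frac14\int_{u_0}^uHF^r\,du'=\tfrac12\dot{\bar r}+O(\ep'),
\end{equation}
since $\int H\,du'\le2\int H\,dt<\infty$. The same holds for $r_u$. As $|\dot{\bar r}|\ge c|t-t_b|$, the first statement follows.
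The second follows from $4r_{uv}=\ddot{\bar r}+HF^r>0$.
\end{proof}

\subsection{The white hole horizon}

The coordinate $V=-\e^{-k_-v}$ is regular at the white hole horizon $v=\infty$. In terms of $V$, an influx $L(v)$ becomes
$L\,\e^{2k_-v}/k_-^2$, which diverges for any power-law tail. The next statement describes the effect of this blueshift.

\begin{corollary}\label{WH}
In case {\rm(b)} of Theorem \ref{main}, let $f(v)\to0$ as $v\to\infty$.

{\rm(i)} In the coordinates $(u,V)$, the metric extends continuously and nondegenerately to $V=0$. So do $R$ and the Weyl invariant
as continuous functions, and they differ there from their background values by at most $C\ep_1$.

{\rm(ii)} Let $\nu\ge0$, and let the flux $L_{\rm rad}$ of ingoing radial photons satisfy $\int^\infty\e^{k_-v}L_{\rm rad}\,dv=\infty$. Then on no
outgoing ray are all components of $Y$ Lipschitz in $V$ up to $V=0$.

{\rm(iii)} Let $u_0$ be finite, and let $f^\sigma,f^r$ be $C^1$ in $V$ up to $V=0$. Then the metric is $C^1$ up to the horizon, and the
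Misner-Sharp mass is locally bounded there, even under the conditions of {\rm(ii)}.
\end{corollary}

\begin{proof}
(i) The difference $Y-Y_0$ at $p$ is the integral over $D(p)$ of a measure, namely $\frac14HF\,du\,dv$ plus the source \eqref{S}.
By the proof of the theorem, this measure has finite total variation in $\cD$. Hence $Y$ converges as $v\to\infty$, uniformly in $u$,
and its limit is continuous. The 2D metric is $-\e^{Y^\sigma}(H\e^{k_-v}/k_-)\,du\,dV$, and $H\e^{k_-v}$ tends to a positive multiple of
$\e^{-k_-u}$.

(ii) Write \eqref{con} in the coordinate $V$. If all components of $Y_V$ were bounded, integration would show that the flux has a finite
integral over $V$. All contributions to this integral are nonnegative, and the radial photons contribute
$k_-^{-1}\int\e^{k_-v}L_{\rm rad}\,dv=\infty$.

(iii) For the components $\sigma$ and $r$ we have
\[
 Y_V=f_V+\frac1{4k_-}\int_{u_0}^uH\e^{k_-v}F\,du',\qquad Y_u=g_u+\frac14\int_0^vHF\,dv' .
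\]
By (i), both expressions are continuous up to $V=0$. The mass $r(1-g^{ab}r_ar_b)/(2G)$ involves only these first derivatives.
\end{proof}

Thus the blueshift does spoil the smoothness of the horizon, but it does not produce the divergence of the Weyl invariant
known in GR \cite{PI,Ori}. In GR, the constraint forces the flux into $r_{VV}$. Here it can be absorbed by $Q_{VV}$, while the metric
is driven by $Q$ itself. This proves the boundedness conjectured in \cite{HLY} for $R$ and the Weyl invariant, in our setting. We make no such claim
for $R_{\mu\nu}R^{\mu\nu}$, and we do not claim (iii) for data on the event horizon.

\section{Matter accretion into a black hole}
\subsection{Accretion through the event horizon}

Let us express the conditions on the data in terms of the accretion rate. Take $u_0=-\infty$ and choose $v$ so that $f^\sigma=0$.
Then $\sigma_v=k_+$ on the horizon, and $L\,dv$ is the Killing energy that crosses it during $dv$. The functions $f^r$ and $f^\chi$ are
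free data, which describe the two massive modes of the theory arriving from outside. The solution of \eqref{con} that tends to the
background at late times is
\begin{equation}\label{fQ}
 f^Q(v)=-\frac1{k_+}\int_v^\infty\big(1-\e^{-k_+(v'-v)}\big)\,j(v')\,dv',\qquad j=GL-3\chi_vr_v .
\end{equation}
Consequently,
\begin{equation}\label{moments}
 \sup|f^Q|\le\frac1{k_+}\int_0^\infty|j|\,dv,\qquad \int_0^\infty|f^Q|\,dv\le\frac1{k_+}\int_0^\infty v\,|j|\,dv .
\end{equation}
If the particles enter through the horizon with $m+\ell\le{\rm const}\cdot E$, then $\cN$ is also bounded by a constant times $G\int L\,dv$.

Apart from the massive modes, Theorem \ref{main}(a) therefore requires only that the total accreted energy be small, however it is distributed in
time. Part (b) also involves the first moment of $L$, which is finite for tails $L\sim v^{-p}$ with $p>2$. Every accretion history of finite total energy
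is realized by admissible data. For example, one can take $f^r=f^\chi=0$ and $g=0$, because the constraint on $v=0$ is
unaffected by a constant shift of $Q$.

At late times, even the smallness of the accreted energy is unnecessary.

\begin{corollary}\label{late}
Let the background have a bounce and both horizons. Take admissible data on the event horizon and on $v=0$, of any size, with
$\cN<\infty$, $\int|f|\,dv<\infty$, and $f,f^r_v\to0$ as $v\to\infty$. Then, for some $v_0$ and $u_1$, the conclusions of Theorem \ref{main} and Corollaries
\ref{bounce} and \ref{WH}{\rm(i)} hold in the region $v\ge v_0$, $u<u_1$. This region contains the bounce at all sufficiently late advanced times and reaches a
segment of the white hole horizon.
\end{corollary}

\begin{proof}
Choose $v_0$ so large that the contributions to $\ep_1$ and $\ep'$ from the horizon at $v\ge v_0$ are small, and so that no shell enters at exactly $v_0$.
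In the strip $0\le U\le U_1$, $0\le v\le v_0$, the double integral in \eqref{int} is $O(U_1)$, and $S=O(\sqrt{U_1})$ because
$\int\sqrt{dU\,dv}\le\sqrt{U_1v_0}$. For small $U_1$ the iterates thus stay near the horizon values, and Lemma \ref{ex} gives a solution in the strip.

This solution induces admissible data on $v=v_0$, with $|g|+|g^r_u|=O(U)$. Each particle that crosses this ray does so at some $U>0$. Hence the
contribution to $\cN$ from $U\le U_1$ tends to zero with $U_1$. It remains to decrease $U_1$ and to move $v_0$ to zero by a translation in $x$, which is an isometry of the
background.
\end{proof}

\subsection{The CMB and dust near the bounce}

We now return to the solution \eqref{Xb} and find an explicit admissible amount of matter. Take $u_0=-2t_*$ and $t_1=t_*$, with $t_*=0.03$.
Then $\cD$ is a triangle with its vertex at $t=-t_*$ and its top side at $t=t_*$. Only the matter that enters $\cD$ counts, so that steady flows are
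included.

On the two rays we keep the background values of $\sigma,r,\chi$. We find $Q$ from the constraints, starting with the background values of $Q$ and its derivatives at
the vertex. Let $\nu\ge0$, and let $\cE=\int(E+\tE)\,d\nu$, taken at entry. In units $r_0=1$, this is the total energy measured by comoving observers, to within 1\%.

\begin{theorem}\label{num}
If $G\cE\le r_0/20$, the solution exists in the whole triangle and satisfies $|X-X_b|\le0.02$. All spheres are trapped at $t\le-t_*/2$ and antitrapped at
$t\ge t_*/2$, whatever the composition and distribution of the particles.
\end{theorem}

\begin{proof}
For the couplings \eqref{Xb} we have $W=6Q-3\chi r$ and $Rr=\frac32(\chi-r)$. In the box $|X-X_b|\le0.02$,
\[
 -2.41\le W\le-1.6,\qquad 2.62\le\chi-r\le2.71,\qquad 1.6\le\chi-2r\le1.73 .
\]
Inserting these bounds in \eqref{P}, we obtain
\begin{equation}\label{box}
 |\e^\sigma P|\le5,\qquad 0.85\le\e^\sigma P^r\le1.15 .
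\end{equation}
In particular, $|\bar X-X_b|\le2.5\,t_*^2$ for $|t|\le t_*$. Suppose that $X_n$ lies in the box. Since $(u-u_0)+v\le4t_*$, the contributions to $|X_{n+1}-X_b|$ in
\eqref{int} are bounded as follows.
\begin{itemize}\itemsep0pt
\item The background part of the three boundary terms gives at most $7.5\,t_*^2$.
\item The double integral gives at most $\frac54(u-u_0)v\le5t_*^2$.
\item On the outgoing ray, \eqref{con} reads $(Y^Q_v/H)_v=-GL/H$, so that $|Y^Q|\le1.01\,G\cE v$. Together with the other ray, this gives at most $4.04\,t_*G\cE$.
\item At entry, $\mu\e^{\sigma/2}=2(E\tE)^{1/2}\le E+\tE$. Within the box this quantity grows by a factor smaller than $1.07$, and each particle stays for a time $\Delta t\le2t_*$.
 Hence $|S|\le1.07\,t_*G\cE$.
\end{itemize}
The sum is $12.5\,t_*^2+5.11\,t_*G\cE<0.019$. The starting function $\bar X+Y_0$ also lies in the box, and Lemma \ref{ex} applies.

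Consider an ingoing ray that enters $\cD$ at the time $t_e\ge-t_*$. Along it,
\[
 2r_v=\int_0^{t_e}HP^r(\bar X)\,dt'+\int_{t_e}^t\e^\sigma P^r(X)\,dt' .
\]
By \eqref{box}, $|2r_v-t|\le0.15\,(|t_e|+t-t_e)\le0.15\,(2t_*+t)$. Thus $r_v$ has the sign of $t$ for $|t|\ge t_*/2$. The same argument applies to $r_u$.
\end{proof}

All these particles cross the top side of the triangle, whose volume is close to $16\pi t_*r_0^3\approx1.5\,r_0^3$. The vacuum energy density at the bounce is
$\rho_{\rm vac}=1/(\kappa r_0^2)$. The condition of Theorem \ref{num} therefore admits mean matter densities up to
\begin{equation}
 \bar\rho\approx\frac{r_0/(20G)}{1.5\,r_0^3}\approx0.8\,\rho_{\rm vac}.
\end{equation}
The ratios $\rho/\rho_{\rm vac}$ estimated in \cite{BBS20} are $10^{-85}$ for the CMB and $10^{-42}$ for dust in a stellar-mass black hole, and $10^{-24}$ in the most extreme case considered there.
All of them are at least 23 orders of magnitude inside the range proved here. The conclusion is unchanged if the same energy is concentrated in thin shells of
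infinite density.

\section{Conclusion}

We have proved that a semiclassical bounce supported by curvature-quadratic vacuum polarization is nonlinearly stable under spherically symmetric accretion of
freely moving matter. The proof includes the full back reaction and covers the interior from the event horizon on, for all advanced times. What has to be small is
the accreted energy and the excitation of the massive modes, while the density is arbitrary. If the horizon perturbation is integrable in advanced time, the stability
extends to the white hole horizon. That horizon in general loses its smoothness, but the metric, the Ricci scalar and the Weyl invariant remain continuous.

These results concern a given interior. We have not shown that a Schwarzschild black hole of stellar mass evolves to such a bounce, nor that the example of Section 3.2 has an
asymptotically flat exterior, and the constants in Theorem \ref{main} depend on the background. The behavior of the massive modes on the event horizon is an assumption, and modes with
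nonintegrable tails are covered only by part (a) of that theorem. The fourth-order equations have been treated as exact, without the nonlocal part of the vacuum SET.

The next problem is to obtain the horizon data from the exterior evolution. It would also be important to learn whether the Weyl invariant remains bounded under nonspherical
perturbations, which excite further components of the massive spin-2 ghost, and in rotating black holes.

\end{document}
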